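\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\bB}{\mathbb B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfP}{\mathbf P}
\newcommand{\OB}{\mathcal O\mathbb B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
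\newcommand{\Ainf}{\mathbf A_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\site}{\fX_{\Delta,*}}
\newcommand{\psite}{\fX_{\Delta,*}^{\perf}}

\begin{document}
\title[De Rham prismatic crystals via period rings]{De Rham prismatic crystals and Riemann--Hilbert correspondence:\\ a short proof via period rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14F30, 11S25}

\begin{abstract}
Gao, Min and Wang proved that absolute de Rham prismatic crystals on a smooth or semi-stable formal scheme are equivalent to small enhanced connections and to small $\bB_{\dR}^+$-local systems, compatibly with cohomology. We give a short proof. At every level of truncation, the coproduct of a prism with the Breuil--Kisin prism carries derivations that are linear over the de Rham period ring. With these derivations, the theorem follows from Taylor's formula and from classical Tate--Sen theory modulo $t$.
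\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The theorem on absolute crystals}
This paper reproves the main theorem of \cite{GMW}, which compares vector bundles on the prismatic, \'etale and pro-\'etale sites. We begin with the notation needed to state it.

Let $K$ be a complete discretely valued field of characteristic $(0,p)$ with perfect residue field $k$. Fix a uniformizer $\pi$, with minimal polynomial $E\in W(k)[u]$. Put $C=\widehat{\overline K}$, let $\chi$ be the cyclotomic character of $G_K$, and let $t\in\bfB_{\dR}^+$ be Fontaine's element. Let $\fX$ be a quasi-compact formal scheme over $\cO_K$ with generic fiber $X$. We treat two cases together:
\[
\fX\text{ smooth},\ \ *=\emptyset,\ \ a=-E'(\pi);\qquad\qquad
\fX\text{ semi-stable},\ \ *=\log,\ \ a=-\pi E'(\pi).
\]
Write $\site$ for the absolute prismatic (resp.\ strict log-prismatic) site with the flat topology, and $\psite$ for the subsite where the underlying prism is perfect. For $1\le m<\infty$ we use the following coefficients:
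\begin{itemize}
\item the sheaf $\Delta_m=\cO_\Delta[1/p]/\mathcal I_\Delta^m$ on these two sites;
\item the sheaf $\bB_m=\bB_{\dR}^+/\mathrm{Fil}^m$ on $X_{\proet}$;
\item the ring $\Lambda=K[[E]]/E^m$ and the sheaf $\cO_X\otimes_K\Lambda$ on $X_{\et}$;
\item the ring $\bfB_m=\bfB_{\dR}^+/t^m$ and the sheaf $\cO_X\hot_K\bfB_m$ on $X_{C,\et}$ of \cite[\S3.1]{LZ}.
\end{itemize}

\begin{defn}[Crystals and local systems]
$\Vect(\site,\Delta_m)$ and $\Vect(\psite,\Delta_m)$ are the categories of crystals in finite projective modules. $\Vect(X_{\proet},\bB_m)$ is the category of finite locally free $\bB_m$-modules $\bW$. Its full subcategory $\Vect^a(X_{\proet},\bB_m)$ of \emph{$a$-small} objects is defined by asking that, at each classical point of $X$, the Sen weights of $\bW/t$ lie in $\bZ+a^{-1}\mathfrak m_C$.
\end{defn}

\begin{defn}[Equivariant connections]\label{def:GK}
An object of $\MIC_{G_K}(X_C)$ is a vector bundle $\cM$ over $\cO_X\hot_K\bfB_m$, with a continuous semi-linear $G_K$-action and an equivariant integrable connection $\nabla:\cM\to\cM\otimes\Omega^1_X(-1)$. In local coordinates $\nabla=\sum\nabla_i'\otimes dT_i/t$, where the $\nabla'_i$ commute, obey the Leibniz rule for $t\,\partial/\partial T_i$, and satisfy
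\[ g\nabla_i'g^{-1}=\chi(g)\nabla'_i. \]
The full subcategory $\MIC^a_{G_K}(X_C)$ is defined by the above condition on Sen weights, imposed on the fibers of $\cM/t$.
\end{defn}

\begin{defn}[Enhanced connections]\label{def:en}
Put $F_n(x)=a^nx(x-1)\cdots(x-n+1)$, and call an operator $\Theta$ \emph{$a$-small} if $F_n(\Theta)\to0$. An object of $\MIC^a_{\en}(X)$ is a vector bundle $M$ over $\cO_X\otimes_K\Lambda$ with
\begin{itemize}
\item an $a$-small $\cO_X$-linear operator $\phi$ obeying the Leibniz rule for $E\,\partial/\partial E$;
\item an integrable connection $\nabla:M\to M\otimes\Omega^1_X\{-1\}$ commuting with $\phi$.
\end{itemize}
Here $\{-q\}$ is the twist by $E^{-q}K[[E]]$, with $\phi(E^{-q})=-qE^{-q}$. In local coordinates $\nabla=\sum\nabla_i\otimes dT_i/E$, where the $\nabla_i$ commute, obey the Leibniz rule for $E\,\partial/\partial T_i$, and satisfy
\[ [\phi,\nabla_i]=\nabla_i. \]
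The topological nilpotence of $\nabla$ required in \cite{GMW} is automatic (Lemma \ref{lem:nil}). We write $\DR_{\en}(M)$ for the fiber of $\phi$ on the de Rham complex $\DR(M)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{GMW}}]\label{thm:main}
There is a commutative diagram of tensor functors, in which the horizontal arrows are equivalences, the vertical arrows are fully faithful, and the middle one is restriction:
\[
\begin{tikzcd}
\MIC^a_{\en}(X)\arrow[d,hook] & \Vect(\site,\Delta_m)\arrow[l,"\simeq"']\arrow[r,"\simeq"]\arrow[d,hook] & \Vect^a(X_{\proet},\bB_m)\arrow[d,hook]\\
\MIC_{G_K}(X_C) & \Vect(\psite,\Delta_m)\arrow[l,"\simeq"']\arrow[r,"\simeq"] & \Vect(X_{\proet},\bB_m).
\end{tikzcd}
\]
For a crystal $\bM$ with images $M,\cM,\bM^{\perf},\bW$, there is a functorial commutative diagram of quasi-isomorphisms
\[
\begin{tikzcd}
\RG(X_{\et},\DR_{\en}(M))\arrow[d,"\simeq"] & \RG(\site,\bM)\arrow[l,"\simeq"']\arrow[r,"\simeq"]\arrow[d,"\simeq"] & \RG(X_{\proet},\bW)\arrow[d,equal]\\
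\RG(G_K,\RG(X_{C,\et},\DR(\cM))) & \RG(\psite,\bM^{\perf})\arrow[l,"\simeq"']\arrow[r,"\simeq"] & \RG(X_{\proet},\bW).
\end{tikzcd}
\]
\end{thm}

All our constructions commute with lowering $m$, so the version for $m=\infty$ follows by taking limits.

\begin{rem}[Earlier work]
For $\fX=\Spf\cO_K$ the theorem is due to \cite{BL,AHLB1,GMWHT} when $m=1$ and to \cite{GMWdR} in general; see \cite{Liu} for a stacky construction of $\phi$. For smooth $\fX$ and $m=1$ it follows from \cite{BL,MW,AHLB2,AHLB3}. The only proof of the general case known to us is that of \cite{GMW}. The recent paper \cite{ALRS} gives a conceptual account of decompletion through the analytic prismatization of a rigid space; we do not use that theory.
\end{rem}

\begin{construction}[The Sen operator on the period ring]
When $m=1$, Ansch\"utz, Heuer and Le Bras \cite{AHLB1} pass between Sen modules and Galois representations by means of a period ring $B_{\en}$, which carries a $G_K$-action and a commuting derivation. For $m\ge2$ this method is set aside in \cite[Construction 1.11]{GMW}, because Fontaine's operator $t\,d/dt$ does not act on $\bfB_m$. That paper replaces it by an infinite dimensional analytic Sen theory over the Kummer tower.

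Our starting point is that one never has to differentiate elements of $\bfB_m$. The analogue of $B_{\en}$ is $\bfP=\Delta_m(\Ainf\sqcup W(k)[[u]])$. Its Hodge--Tate ideal has two generators: $t$ from the first factor, and $E$ from the second. The derivation $E\,\partial/\partial E$ extends to a \emph{$\bfB_m$-linear} derivation $\phi$ of $\bfP$, and $\phi$ commutes with $G_K$. So $\bfP$ is a period ring for every $m$. Moreover $\bfP/E$ has no higher Galois cohomology, so invariant vectors lift from level $1$ to level $m$.
\end{construction}

\begin{construction}[Roadmap]
We link $\bM$, $M$, $\cM$ and $\bW$ by three period isomorphisms:
\[
\bM\otimes\cP\cong M\otimes\cP,\qquad M\otimes\bfP\cong\cM\otimes\bfP,\qquad \cM\otimes\OB_m\cong\bW\otimes\OB_m .
\]
Here $\cP$ is the version of $\bfP$ attached to a local chart of $\fX$, and $\OB_m$ is a truncation of Scholze's sheaf $\OB_{\dR}$. All three rings are polynomial or completed divided power rings. One lemma, Taylor's formula, therefore supplies horizontal sections and Poincar\'e lemmas for all of them. A second lemma reduces the existence of invariant sections to $m=1$. Finally, $\cP$ locally contains both $\bfP$ and $\OB_m$. This identifies the composite of the three equivalences with restriction to the perfect site, which is defined globally.
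\end{construction}

\begin{rem}[What is simplified, and what is borrowed]
No result of \cite{GMW} is assumed, and neither is any known case of Theorem \ref{thm:main}. The main quoted results are listed in \S\ref{ss:facts}.
\begin{enumerate}
\item \S\ref{s:arith} replaces \cite[\S5, \S\S12--15]{GMW}. It uses neither the Kummer tower nor locally analytic vectors. The ring $\bfP$ appears in \cite[\S14]{GMW}, where it is differentiated only after decompletion. Our computation modulo $E$ follows the idea of \cite{AHLB1} of comparing $B_{\en}$ with Colmez's ring $B_{\mathrm{Sen}}$ \cite{Col}.
\item \S\ref{s:local} replaces the analysis of stratifications and bi-cosimplicial complexes in \cite[\S\S3--4, \S\S6--7]{GMW}. It uses the linearization argument of crystalline cohomology \cite{BO}. The divided power structure of Lemma \ref{lem:pd} is known \cite{Tian,BL,GMWdR}; our proof is an elementary form of the identity $\mathbb G_a^\sharp=W[F]$ of Drinfeld and Bhatt--Lurie.
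\item \S\ref{s:RH} and \S\ref{s:perf} prove the bottom row. They are shortened forms of arguments in \cite{LZ,MW} and \cite[\S\S8--10, \S17]{GMW}.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
\S\ref{s:tools} contains the quoted results and four elementary lemmas. The three period isomorphisms are constructed in \S\ref{s:local}, \S\ref{s:arith} and \S\ref{s:RH}. The perfect site is treated in \S\ref{s:perf}, and Theorem \ref{thm:main} is proved in \S\ref{s:global}.

\section{Notations, quoted results and tools}\label{s:tools}

\subsection{Notations and conventions}

\begin{notation}
Group cohomology is continuous. Finite projective modules over Banach algebras carry their canonical topology. For a Banach space or a $p$-complete ring $V$, put
\[ V\{Z_1,\dots,Z_s\}=\Big\{\sum_{n\in\mathbb N^s}v_nZ^{[n]} : v_n\to0\Big\},\qquad Z^{[n]}=Z^n/n!. \]
For a prism $B$ in $\site$, the ring $\Delta_m(B)$ is a Banach algebra, with the image of $B$ as a ring of definition. The map $K\to\Delta_1(B)$ lifts uniquely to a $W(k)$-algebra map $K\to\Delta_m(B)$, so $\Delta_m$ is a sheaf of $K$-algebras.

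For a smooth affinoid $X=\Spa A$ put $A_\Lambda=A\otimes_K\Lambda$, $A_{\bfB}=A\hot_K\bfB_m$, $A_C=A\hot_KC$, and $A_L=A\otimes_KL$ for $L/K$ finite. \emph{Coordinates} are elements $T_1,\dots,T_d\in A$ whose differentials form a basis of $\Omega_X^1$. A continuous $K$-derivation on $A$ is determined by its values on the $T_i$. Hence so is a continuous lift of a given homomorphism on $A$ along a nilpotent thickening.

If the $T_i$ are units, put $A_n=A[T_1^{1/n},\dots,T_d^{1/n}]$ and $X_\infty=\varprojlim_n(\Spa A_n)_C$. This is a torsor over $X$ under $\Gamma=\widehat{\bZ}(1)^d\rtimes G_K$. It is affinoid perfectoid if the $T_i$ come from a toric chart of $X$, or from a chart of $\fX$ as in Notation \ref{not:small}.
\end{notation}

\begin{convention}[Locality and association]\label{conv}
The categories and complexes in Theorem \ref{thm:main} satisfy \'etale descent on $\fX$, and those defined in terms of $X$ satisfy \'etale descent on $X$; see Fact \ref{f:descent}. In particular, the $G_K$-cohomology in the theorem is glued from continuous cochains over affinoids of $X$.

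Our three equivalences are proved in the same way. Two objects are \emph{associated} when we are given an isomorphism between their base changes to a period ring, compatible with all operators and group actions. We check that each of the two is recovered from the common base change, by taking horizontal or invariant sections. We also check that, locally, every object on either side has an associate. It follows formally that the two recipes are quasi-inverse tensor equivalences.
\end{convention}

\subsection{Quoted results}\label{ss:facts}

\begin{fact}[Descent]\label{f:descent}\leavevmode
\begin{enumerate}
\item Finite projective $\Delta_m$-modules satisfy descent for flat covers of prisms, and a crystal has no higher cohomology on any object of $\site$ or $\psite$ (\cite[Cor.~3.12]{BS22}, \cite[Prop.~2.7]{BS23}, \cite{Mat}).
\item On an affinoid perfectoid $U$, finite locally free $\bB_m$-modules for the pro-\'etale or the $v$-topology are equivalent to finite projective $\bB_m(U)$-modules, and have no higher cohomology (\cite[Thm.~3.5.8]{KL}, \cite[\S17.1]{SW}).
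\item On a smooth affinoid $X=\Spa A$, vector bundles over $\cO_X\hot_K\bfB_m$ are equivalent to finite projective $A_{\bfB}$-modules, and have no higher cohomology on $X_C$ \cite[\S3.1]{LZ}.
\end{enumerate}
\end{fact}

\begin{fact}[Envelopes; {\cite[Prop.~3.13, Ex.~7.9]{BS22}}]\label{f:env}
Let $(B,(e))$ be a bounded prism, and extend its $\delta$-structure to $B[x_0,\dots,x_d]$. Freely adjoin, as a $\delta$-ring, elements $y_i$ with $ey_i=x_i$, and let $D$ be the $(p,e)$-completion. Then $(D,(e))$ is a bounded prism, $(p,e)$-completely faithfully flat over $B$. It is initial among prisms over $B[x]$ in which $e$ divides all $x_i$, and its formation commutes with base change in $B$.
\end{fact}

\begin{fact}[Tate; {\cite[\S3]{Tate}, \cite[\S4.1]{BC}}]\label{f:tate}
We have $C(j)^{G_K}=0$ for $j\neq0$. Let $L/K$ be finite and $L_n=L(\mu_{p^n})$. Then $\RG(G_{L_\infty},C)=\widehat L_\infty$. For $n\gg0$, let $\gamma_n$ generate $\mathrm{Gal}(L_\infty/L_n)$. There is a Galois-stable decomposition $\widehat L_\infty=L_n\oplus Q_n$ such that $\gamma_n-1$ is invertible on $Q_n$, with inverse bounded independently of $n$.
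\end{fact}

These statements persist after applying $V\hot_K-$ for a Banach space $V$ with trivial action, since $V$ has an orthonormal basis. For a bounded operator $\Theta$ and $g$ close to $1$ we write $\chi(g)^\Theta=\exp(\log\chi(g)\cdot\Theta)$.

\begin{fact}[Decompletion in finite rank]\label{f:sen}
Let $X=\Spa A$ be a smooth affinoid.
\begin{enumerate}
\item Let $W$ be a finite projective $A_C$-module with continuous semi-linear $G_K$-action. For every sufficiently large finite $L/K$ we have $W=N\otimes_{A_L}A_C$, where $N$ is a finite projective $A_L$-module on which $G_L$ acts by $\chi(g)^\Theta$ for some $\Theta\in\mathrm{End}(N)$ (\cite{Sen}, \cite[Prop.~3.2.6]{BC}, \cite[\S A.2.1]{DLLZ}). The eigenvalues of $\Theta$ at a classical point are the Sen weights there.
\item Suppose $X$ has a toric chart, and let $\bW$ be a finite locally free $\widehat\cO_X$-module on $X_{\proet}$. For some $n$, the module $\bW(X_\infty)$ is the base change of a finite projective $(A_n)_C$-module with continuous semi-linear $\Gamma$-action \cite[\S A.2.2]{DLLZ}.
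\end{enumerate}
\end{fact}

\begin{fact}[The sheaf $\OB_{\dR}$; {\cite[Prop.~6.10, Cor.~6.15, Prop.~6.16 and its proof]{Sch}}]\label{f:OB}
Let $X=\Spa A$ have coordinates $T_i$, and put $\OB_m=\mathrm{Fil}^0\OB_{\dR}/\mathrm{Fil}^m\OB_{\dR}$.
\begin{enumerate}
\item Let $U\in X_{\proet}$ be affinoid perfectoid over $X_C$, and let $\tilde T_i\in\bB_{\dR}^+(U)$ lift $T_i$. Then $\OB_m|_U=\bB_m[V_1,\dots,V_d]$ with $V_i=(T_i-\tilde T_i)/t$, and $\nabla=\sum\partial/\partial V_i\otimes dT_i/t$. The $A$-algebra structure is the continuous lift of $A\to\widehat\cO_X(U)$ sending $T_i$ to $\tilde T_i+tV_i$.
\item For a profinite set $\Sigma$ we have $\RG(X_C\times\Sigma,\OB_1)=\mathcal C^0(\Sigma,A_C)$.
\end{enumerate}
The source uses a toric chart and $\tilde T_i=[T_i^\flat]$; one passes to the above form by localizing and changing variables.
\end{fact}

\subsection{Four lemmas}
The first lemma is the classical construction of horizontal sections, as in \cite[Prop.~8.9]{Katz}.

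\begin{lem}[Taylor's formula]\label{lem:taylor}
Let $P=Q\{Z_1,\dots,Z_s\}$, where $Q$ is a Banach $K$-algebra, or a $K$-algebra with the discrete topology (so that $P=Q[Z]$). Let $N$ be a finite projective $P$-module with commuting operators $\partial_i$ obeying the Leibniz rule for $\partial/\partial Z_i$. Assume that $\partial^nx\to0$ as $|n|\to\infty$, for all $x$ in a generating set. Put $H=\bigcap_i\ker\partial_i$. Then
\[ H\xrightarrow{\ \sim\ }N\otimes_{P,\,Z\mapsto0}Q,\qquad H\otimes_QP\xrightarrow{\ \sim\ }N, \]
and the Koszul complex of the $\partial_i$ on $N$ is a resolution of $H$.
\end{lem}
\begin{proof}
By the Leibniz rule, $\partial^nx\to0$ for every $x\in N$. Put $\Pi(x)=\sum_n(-Z)^{[n]}\partial^nx$. Termwise differentiation shows that $\Pi$ is a projector onto $H$. Since $\sum_{i+j=n}Z^{[i]}(-Z)^{[j]}=0$ for $n\ne0$, we have
\[ \Pi(fx)=f(0)\Pi(x)\quad(f\in P),\qquad x=\sum_nZ^{[n]}\,\Pi(\partial^nx). \]
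As $\Pi(x)$ and $x$ agree at $Z=0$, the first identity gives the first isomorphism. So $H$ is finite projective over $Q$. The two identities together give $N=H\{Z\}=H\otimes_QP$. On $H\{Z\}$ the $\partial_i$ shift the coefficients, and the last claim follows.
\end{proof}

In the next lemma, $P$ is a sheaf of rings on a site (resp.\ a Banach algebra with a continuous action of a profinite group), and $H^i$ is sheaf (resp.\ group) cohomology. Let $N$ be a finite locally free $P$-module (resp.\ a finite projective one with continuous semi-linear action). Call $N$ \emph{constant} if $N\cong N_0\otimes_{H^0(P)}P$ for a finite projective $H^0(P)$-module $N_0$. In that case $\RG(N)=N_0\otimes_{H^0(P)}\RG(P)$.

\begin{lem}[Lifting]\label{lem:lift}
Let $\xi\in H^0(P)$ satisfy $\xi^m=0$, and suppose that $\xi^i:P/\xi\to\xi^iP/\xi^{i+1}P$ is bijective for $i<m$. If $H^1(P/\xi)=0$ and $N/\xi$ is constant over $P/\xi$, then $N$ is constant.
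\end{lem}
\begin{proof}
Both $\xi P$ and $\xi N$ are successive extensions of direct summands of powers of $P/\xi$, so their $H^1$ vanishes. Thus $H^0(P)\to H^0(P/\xi)$ is surjective with nilpotent kernel, and $H^0(N/\xi)$ lifts to a finite projective $H^0(P)$-module $N_0$. Also $H^0(N)\to H^0(N/\xi)$ is surjective, so $N_0\to H^0(N/\xi)$ lifts to $H^0(N)$. The resulting map $N_0\otimes P\to N$ is an isomorphism modulo $\xi$, hence an isomorphism.
\end{proof}

\begin{lem}[Smallness]\label{lem:small}
An endomorphism $\Theta$ of a finite projective module over an affinoid algebra $A$ is $a$-small if and only if its eigenvalues at all classical points lie in $\bZ+a^{-1}\mathfrak m_C$.
\end{lem}
\begin{proof}
If $\lambda$ is outside this set, each factor $a(\lambda-i)$ of $F_n(\lambda)$ has absolute value at least $1$. This proves necessity. For sufficiency, work in the affinoid algebra $A[x]/\det(x-\Theta)$. By the maximum principle, $ax$ is power-bounded and $F_p(x)$ is topologically nilpotent. In $\cO_K[ax]$ we have $F_n(x)\in(p,F_p(x))^{\lfloor n/p\rfloor}$, so $F_n(x)\to0$.
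\end{proof}

\begin{lem}[Nilpotence]\label{lem:nil}
Let $\theta$ be an endomorphism of a finite projective module. Suppose either that the module is over $A$ and $[\phi,\theta]=\theta$ for a linear $\phi$, or that it is over $A_C$, has a semi-linear $G_K$-action, and $g\theta g^{-1}=\chi(g)\theta$. Then $\theta$ is nilpotent. Consequently the operators $\nabla_i'$ and $\nabla_i$ of Definitions \ref{def:GK} and \ref{def:en} are nilpotent.
\end{lem}
\begin{proof}
It suffices to show $\mathrm{tr}(\theta^j)=0$ for $j\ge1$. In the first case $j\theta^j=[\phi,\theta^j]$. In the second, $G_K$ acts on $\mathrm{tr}(\theta^j)\in A_C$ by $\chi^j$, and Fact \ref{f:tate} applies. For the last claim, reduce modulo the nilpotent element $t$, resp.\ $E$, with which the operator commutes.
\end{proof}

\section{Local absolute crystals}\label{s:local}

In this section $\fX$ is affine with a chart. We construct the period sheaf $\cP$, and use it in Theorem \ref{thm:local} to classify crystals and compute their cohomology.

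\subsection{The prismatic period sheaf}

\begin{notation}\label{not:small}
Let $\fX=\Spf R$ be \emph{small}: $R$ is $p$-completely \'etale over
\[ \cO_K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle,\quad\text{resp.}\quad \cO_K\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-\pi). \]
Replacing $(\cO_K,\pi)$ by $(W(k)[[u]],u)$ and lifting the \'etale map gives the Breuil--Kisin (log-) prism $(\fS_R,(E))$. On it $\delta$, resp.\ $\delta_{\log}$, kills $u$ and all $T_i$. In both cases $T_1,\dots,T_d$ are units and coordinates of $A=R[1/p]$. The continuous section $A\to\Delta_m(\fS_R)$ with $T_i\mapsto T_i$ for $1\le i\le d$ identifies $\Delta_m(\fS_R)$ with $A_\Lambda$. A \emph{frame} of an object $B$ of $\site$ is a map $\fS_R\to B$.
\end{notation}

\begin{construction}[Coproduct with $\fS_R$]\label{con:coprod}
Let $(B,(e))$ be an object of $\site$. By a \emph{system of lifts} we mean lifts $\tilde u,\tilde T_1,\dots,\tilde T_d\in B$ of $\pi,T_1,\dots,T_d$ if $*=\emptyset$. If $*=\log$, we mean lifts $\tilde T_0,\dots,\tilde T_d$ to the log structure of $B$, and we put $\tilde u=\tilde T_0\cdots\tilde T_r$. In that case the lifts of each $T_i$ form a torsor under $1+eB$, and any choice gives a chart \cite[Lem.~2.1]{DLMS}. By \'etale lifting \cite[Lem.~2.18]{BS22}, a frame is the same as a system of lifts killed by $\delta$, resp.\ $\delta_{\log}$.

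Fix a system of lifts in $B$. For $B\to B'$, any system of lifts $(u,T_i)$ in $B'$ is given by unique $x_0,\dots,x_d\in eB'$ through
\[ T_i=\tilde T_i(1+x_i)\ \ (1\le i\le d),\qquad u=\tilde u+x_0\ \ (*=\emptyset),\qquad u=\tilde u(1+x_0)\ \ (*=\log). \]
The condition of being a frame prescribes $\delta(x_i)$ as a polynomial in $x_i$ over $B$. This defines a $\delta$-structure on $B[x]$, and the envelope $D$ of Fact \ref{f:env} is the coproduct $B\sqcup\fS_R$.

As $B\to D$ is a cover, the objects admitting a frame form a covering sieve. By Fact \ref{f:descent}(1) we may and do restrict to this sieve. We put
\[ \cP(B)=\Delta_m(B\sqcup\fS_R), \]
which is an algebra over both $\Delta_m(B)$ and $A_\Lambda$. From now on $\tilde u,\tilde T_i$ come from a frame and $e=E(\tilde u)$. Then $\varphi(x_i)\in x_iB[x]$. The letters $E$ and $T_i$ denote elements of $D$ coming from the second factor, and $y_i=x_i/e$.
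\end{construction}

\begin{lem}\label{lem:pd}
We have $D/e=(B/e)\{y_0,\dots,y_d\}$, and the elements $y_i^{[n]}$ $(n\ge0)$ are bounded in $\Delta_m(D)$.
\end{lem}
\begin{proof}
By base change we may take $B=\fS_R$ with the identity frame. By flatness, $D/e$ and $D/e^m$ are $p$-torsion free. Put $\gamma(z)=-z^p/p$. Up to units of $\bZ_{(p)}$, the iterate $\gamma^n(z)$ is $z^{[p^n]}$, and each $z^{[n]}$ is a product of such iterates.

Let $S$ be a $p$-complete $p$-torsion free $R$-algebra. An $R$-algebra map $D/e\to S$ is a $B$-algebra map
\[ \lambda:B[x][\delta^n(y_i):n\ge0,\ 0\le i\le d]\to S \]
that kills all $\delta^n(ey_i-x_i)$, or equivalently all $\varphi^n(ey_i-x_i)$. For $n=0$ this says $\lambda(x_i)=0$, which forces $\lambda(\varphi^nx_i)=0$ for all $n$. For $n\ge1$ the image of $\varphi^n(e)$ in $\cO_K$ is nonzero, because the roots of any Frobenius twist of $E$ have the valuation of $\pi$. So the remaining conditions say that $\lambda(\varphi^ny_i)=0$ for $n\ge1$. Equivalently, $\lambda(\varphi\delta^ny_i)=0$ for $n\geq0$, that is,
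\[ \lambda(\delta^{n+1}y_i)=\gamma(\lambda(\delta^ny_i))\qquad(n\ge0). \]
Thus $\lambda$ amounts to elements $\lambda(y_i)\in S$ all of whose divided powers lie in $S$. This proves the first claim. It also shows $(\delta^ny_i)^p+p\,\delta^{n+1}y_i\in eD$.

The subring $D'=(D/e^m)[e/p^2]$ of $\Delta_m(D)$ is bounded, since $e$ is nilpotent. We have just seen that $\gamma(\delta^ny_i)-\delta^{n+1}y_i\in pD'$. For $z,z'\in D'$ with $z-z'\in pD'$ we have $\gamma(z)-\gamma(z')\in pD'$. By induction $\gamma^n(y_i)-\delta^ny_i\in pD'$. Hence all $y_i^{[n]}$ lie in $D'$.
\end{proof}

\begin{prop}\label{prop:P}
Put $\varepsilon=E/e\in D^\times$, $Z_0=(\varepsilon-1)/a$, and $Z_i=y_i$ for $1\le i\le d$. Then
\[ \cP(B)=\Delta_m(B)\{Z_0,\dots,Z_d\}. \]
With $\partial_i=\partial/\partial Z_i$, the continuous $\Delta_m(B)$-linear derivations
\begin{equation}\label{eq:der}
\phi=a^{-1}\varepsilon\,\partial_0,\qquad \nabla_i=\varepsilon\,\tilde T_i^{-1}\partial_i\quad(1\le i\le d)
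\end{equation}
do not depend on the frame. They extend the derivations $E\,\partial/\partial E$ and $E\,\partial/\partial T_i$ of $A_\Lambda$, and they satisfy $[\nabla_i,\nabla_j]=0$ and $[\phi,\nabla_i]=\nabla_i$.
\end{prop}
\begin{proof}
Expanding $E(u)$ around $\tilde u$ gives $\varepsilon\equiv1-ay_0$ modulo $e$, in both cases. So $Z_0+y_0$ is nilpotent, and $Z_0$ also has bounded divided powers. We obtain a continuous map $\Delta_m(B)\{Z\}\to\cP(B)$. By Lemma \ref{lem:pd} it is bijective on $e$-adic graded pieces, hence bijective.

Put $v_j=(T_j-\tilde T_j)/e=\tilde T_jZ_j$. The derivations \eqref{eq:der} are characterized by
\[ \phi(\varepsilon)=\varepsilon,\qquad\phi(v_j)=0,\qquad\nabla_i(\varepsilon)=0,\qquad\nabla_i(v_j)=\delta_{ij}\varepsilon. \]
A change of frame replaces $(\varepsilon,v_j)$ by $(b\varepsilon,bv_j+b_j)$ with $b\in B^\times$ and $b_j\in B$. This preserves the four formulas. The remaining claims follow from these formulas, since $E=e\varepsilon$ and $T_j=\tilde T_j+ev_j$.
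\end{proof}

\subsection{From crystals to enhanced connections}

\begin{thm}\label{thm:local}
For small $\fX$, association over $\cP$ defines a tensor equivalence $\Vect(\site,\Delta_m)\simeq\MIC^a_{\en}(X)$, given by $M=\bM(\fS_R)$. For associated objects we have quasi-isomorphisms
\[ \DR_{\en}(M)\xrightarrow{\ \sim\ }\RG(\site,\DR_{\en}(M\otimes\cP))\xleftarrow{\ \sim\ }\RG(\site,\bM). \]
\end{thm}
\begin{proof}
Let $\bM$ be a crystal and $M=\bM(\fS_R)$. The crystal property gives
\begin{equation}\label{eq:periodI}
\bM\otimes_{\Delta_m}\cP=\bM(-\sqcup\fS_R)=M\otimes_{A_\Lambda}\cP .
\end{equation}
By Fact \ref{f:descent}(1), the middle sheaf is the derived direct image of $\bM$ from the localization at $\fS_R$. Hence
\begin{equation}\label{eq:cohP}
\RG(\site,M\otimes\cP)=M.
\end{equation}
The operators $1\otimes\phi$ and $1\otimes\nabla_i$ on the left of \eqref{eq:periodI} therefore restrict to $M$. They satisfy the Leibniz and commutation rules of Definition \ref{def:en}, and \eqref{eq:periodI} is compatible with them because $M$ generates. From $\phi(\varepsilon)=\varepsilon$ we get the identity $F_n(\phi)=\varepsilon^n\partial_0^n$. The powers $\varepsilon^{\pm n}$ are bounded, so $F_n(\phi)$ tends to $0$ pointwise on $(\bM\otimes\cP)(\fS_R)$. This module retracts continuously onto $M$, so $M$ is $a$-small.

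Conversely, let $M\in\MIC^a_{\en}(X)$ and let $B$ be framed. On $M\otimes\cP(B)$, define $\partial_0,\dots,\partial_d$ from the tensor product operators $\phi,\nabla_i$ by solving \eqref{eq:der}. They commute, because $[\phi,\nabla_i]=\nabla_i$. For $x\in M$ and $n=(n_0,n')\in\mathbb N\times\mathbb N^d$ we have
\[ \partial^nx=\varepsilon^{-|n|}\,\tilde T^{n'}\,\nabla^{n'}F_{n_0}(\phi)x . \]
This tends to $0$, by smallness and Lemma \ref{lem:nil}. By Lemma \ref{lem:taylor}, the module $\bM(B)=(M\otimes\cP(B))^{\phi=\nabla=0}$ is finite projective over $\Delta_m(B)$, its formation commutes with base change in $B$, and $\bM\otimes\cP=M\otimes\cP$. So $\bM$ is a crystal associated with $M$.

Finally, write $\DR_{\en}(M\otimes\cP(B))$ in the basis $dT_i/(e\tilde T_i)$, which is killed by $\phi$. It becomes the Koszul complex of $a^{-1}\varepsilon\partial_0,\partial_1,\dots,\partial_d$. The unit $a^{-1}\varepsilon$ commutes with $\partial_1,\dots,\partial_d$, so this complex resolves $\bM(B)$ by Lemma \ref{lem:taylor}. Together with \eqref{eq:cohP}, this gives the quasi-isomorphisms and shows that each of $\bM$, $M$ is recovered from \eqref{eq:periodI}.
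\end{proof}

\section{Global enhanced connections and the arithmetic period ring}\label{s:arith}

In this section $X$ is any smooth rigid space over $K$. The goal is Theorem \ref{thm:arith}, which identifies small enhanced connections with small equivariant connections.

\subsection{The ring $\bfP$}

\begin{construction}\label{con:P}
Apply \S\ref{s:local} to $R=\cO_K$ and the (log-) prism $\Ainf$, framed by $u\mapsto[\pi^\flat]$. With $e=E([\pi^\flat])$ we get
\[ \bfP:=\cP(\Ainf)=\bfB_m\{Z_0\}. \]
By functoriality $G_K$ acts on $\bfP$, fixes $\Lambda$, and commutes with $\phi$. We have $g(\varepsilon)=(e/g(e))\,\varepsilon$. The action is continuous, since it preserves a ring of definition and has continuous orbits on the dense subring $\bfB_m[\varepsilon]$. The unit $E/t:=(e/t)\varepsilon$ satisfies
\begin{equation}\label{eq:Et}
\phi(E/t)=E/t,\qquad g(E/t)=\chi(g)^{-1}E/t .
\end{equation}
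For an affinoid algebra $A$ put $\bfP_A=A\hot_K\bfP=A_{\bfB}\{Z_0\}$.
\end{construction}

\begin{construction}[A cyclotomic variable modulo $E$]\label{con:tau}
Choose $c\in\overline K$ such that the image $w$ of $c\,e/t$ in $C$ lies in $1+pa\,\cO_C$. In $\bfP/E=C\{Z_0\}$ put
\[ \tau=c\,E/t=w\varepsilon,\qquad Y=(\tau-1)/a=wZ_0+(w-1)/a . \]
Since $p\cO_C$ has divided powers, $\bfP/E=C\{Y\}=K\{Y\}\hot_KC$. The derivation $\phi=a^{-1}\tau\,\partial/\partial Y$ is a bounded operator on $K\{Y\}$. For $L$ large and containing $c$,
\begin{equation}\label{eq:gY}
g\in G_L\text{ acts on }K\{Y\}\text{ as }\chi(g)^{-\phi}.
\end{equation}
Indeed, by \eqref{eq:Et} both operators send $\tau^j$ to $\chi(g)^{-j}\tau^j$, and the $\tau^j$ span a dense subspace.

Let $\Theta$ be an $a$-small endomorphism of a finite projective module over an affinoid algebra. Define $\tau^\Theta=\sum_nF_n(\Theta)Y^{[n]}$. We have $\phi(Y^{[n]})=a^{-1}Y^{[n-1]}+nY^{[n]}$ and $a^{-1}F_{n+1}(x)+nF_n(x)=xF_n(x)$. Letting $\phi$ and $g$ act on the variable $Y$, we deduce, for $g$ close to $1$,
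\begin{equation}\label{eq:tauTheta}
\phi(\tau^\Theta)=\Theta\,\tau^\Theta,\qquad g(\tau^\Theta)=\chi(g)^{-\Theta}\tau^\Theta .
\end{equation}
By Lemma \ref{lem:small}, $-\Theta$ is also $a$-small. The product $\tau^\Theta\tau^{-\Theta}$ is killed by $\phi$ and has constant term $1$, so it equals $1$.
\end{construction}

\begin{prop}\label{prop:cohP}
For every finite $L/K$ we have $\RG(G_L,\bfP_A/E)=A_L$ and $\RG(G_L,\bfP_A)=A_\Lambda\otimes_KL$.
\end{prop}
\begin{proof}
The second claim follows from the first by filtering with powers of the invariant element $E$. By Galois descent we may replace $L$ by a finite Galois extension. So assume \eqref{eq:gY}; it then suffices to treat $L_n=L(\mu_{p^n})$ for one large $n$.

Put $V=A\{Y\}$, so that $\bfP_A/E=V\hot_KC$. By Fact \ref{f:tate}, the cohomology of $G_{L_n}$ is computed by the operator $\gamma_n-1$ on
\[ (V\otimes_KL_n)\oplus(V\hot_KQ_n). \]
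On the second summand, this operator differs from $1\otimes(\gamma_n-1)$ by one of norm at most $\|\chi(\gamma_n)^{-\phi}-1\|$. That norm tends to $0$, so $\gamma_n-1$ is invertible there for large $n$. On the first summand it is $\chi(\gamma_n)^{-\phi}-1$, which for large $n$ is $\phi$ times an invertible operator. Finally, $\phi=a^{-1}\tau\,\partial/\partial Y$ is surjective on $V$ with kernel $A$.
\end{proof}

\subsection{Enhanced and equivariant connections}

\begin{thm}\label{thm:arith}
Association over $\bfP$ defines a tensor equivalence $\MIC^a_{\en}(X)\simeq\MIC^a_{G_K}(X_C)$. On an affinoid $\Spa A$, with $\cN=M\otimes_{A_\Lambda}\bfP_A=\cM\otimes_{A_{\bfB}}\bfP_A$, we have quasi-isomorphisms
\[ \DR_{\en}(M)\xrightarrow{\ \sim\ }\RG(G_K,\DR_{\en}(\cN))\xleftarrow{\ \sim\ }\RG(G_K,\DR(\cM)). \]
\end{thm}
\begin{proof}
The statement involves no coordinates and is compatible with \'etale base change, so let $X=\Spa A$ have coordinates. For associated objects, Proposition \ref{prop:cohP} gives $\RG(G_K,\cN)=M$. Also $\cN=\cM\{Z_0\}$, so $\phi$ is surjective on $\cN$ with kernel $\cM$. This recovers $M$ and $\cM$ from $\cN$ and gives the quasi-isomorphisms.

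The connections need no separate work. The twists $\{-1\}$ and $(-1)$ agree over $\bfP$, and $\nabla_i=(E/t)\nabla'_i$. By \eqref{eq:Et}, the relations $g\nabla_ig^{-1}=\nabla_i$, $[\phi,\nabla_i]=\nabla_i$ are equivalent to $g\nabla'_ig^{-1}=\chi(g)\nabla_i'$, $[\phi,\nabla'_i]=0$. So a connection on $\cN$ coming from either side restricts to the other. It remains to find associates.

\emph{From $M$ to $\cM$.} On $\cN=M\otimes\bfP_A$ put $\partial=a\varepsilon^{-1}\phi$. For $x\in M$ we have $\partial^nx=\varepsilon^{-n}F_n(\phi)x\to0$. By Lemma \ref{lem:taylor}, $\cM=\cN^{\phi=0}$ is finite projective over $A_{\bfB}$ and $\cM\otimes\bfP_A=\cN$. It inherits a continuous $G_K$-action. Let $\Theta$ be the operator induced by $\phi$ on $M/E$. By \eqref{eq:tauTheta},
\[ \cM/t=(\cN/E)^{\phi=0}=\tau^{-\Theta}(M/E)\hot_KC, \]
and an open subgroup of $G_K$ acts on $\tau^{-\Theta}(M/E)$ by $\chi(g)^\Theta$. So the Sen weights of $\cM/t$ are the eigenvalues of $\Theta$, and $\cM$ is $a$-small by Lemma \ref{lem:small}.

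\emph{From $\cM$ to $M$.} Put $\cN=\cM\otimes\bfP_A$. Apply Fact \ref{f:sen}(1) to $\cM/t$, obtaining $L$, $N$ and $\Theta$ with $L/K$ Galois and large. By Lemma \ref{lem:small}, $\Theta$ is $a$-small. By \eqref{eq:tauTheta}, the automorphism $\tau^\Theta$ of $\cN/E=N\otimes_{A_L}\bfP_A/E$ carries $N$ into the $G_L$-invariants. Thus $\cN/E$ is constant for $G_L$. By Lemma \ref{lem:lift} and Proposition \ref{prop:cohP}, so is $\cN$. Galois descent along $L/K$ shows that $M=\cN^{G_K}$ is finite projective over $A_\Lambda$ with $M\otimes\bfP_A=\cN$. It is stable under $\phi$. It is $a$-small because $F_n(\phi)=\varepsilon^n\partial_0^n$ tends to $0$ pointwise on $\cM\{Z_0\}$, which contains $M$ as a closed subspace.
\end{proof}

\begin{rem}
Setting $Z_0=0$ identifies $\cM$ with $M\hot_{\Lambda,\,E\mapsto e}\bfB_m$. Applying $g$ to the series $\Pi(x)$ of Lemma \ref{lem:taylor} gives
\[ g(x)=\sum_n\Big(\frac{g(e)-e}{ae}\Big)^{[n]}F_n(\phi)x\qquad(x\in M). \]
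So our functor is the one in \cite[\S15]{GMW}. Since $\bfP$ is defined without a frame, the functor does not depend on $\pi^\flat$.
\end{rem}

\section{Geometric Riemann--Hilbert correspondence}\label{s:RH}

Again let $X$ be any smooth rigid space over $K$. We repeat the argument of Theorem \ref{thm:arith} with $\OB_m$ in place of $\bfP$.

\begin{thm}\label{thm:RH}
Association over $\OB_m$ defines a tensor equivalence $\MIC_{G_K}(X_C)\simeq\Vect(X_{\proet},\bB_m)$, which matches the $a$-small objects. On affinoids we have quasi-isomorphisms
\[ \RG(G_K,\DR(\cM))\xrightarrow{\ \sim\ }\RG(X_{\proet},\DR(\cM\otimes\OB_m))\xleftarrow{\ \sim\ }\RG(X_{\proet},\bW). \]
\end{thm}
\begin{proof}
Let $X=\Spa A$ have a toric chart. Filtering by powers of $t$, Fact \ref{f:OB}(2) gives $\RG(X_C\times\Sigma,\OB_m)=\mathcal C^0(\Sigma,A_{\bfB})$. The \v Cech nerve of $X_C\to X$ is $X_C\times G_K^\bullet$. So an $\OB_m$-module on $X_{\proet}$ that is constant over $X_C$ is the same as a finite projective $A_{\bfB}$-module $\cM$ with continuous semi-linear $G_K$-action. We denote this sheaf by $\cM\otimes\OB_m$. Its cohomology on $X_{\proet}$ is $\RG(G_K,\cM)$. On the other hand, $\DR(\bW\otimes\OB_m)$ resolves $\bW$ by Fact \ref{f:OB}(1). This recovers both objects of an associated pair and gives the quasi-isomorphisms.

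\emph{From $\cM$ to $\bW$.} The $\nabla_i'$ are nilpotent on $\cM$ by Lemma \ref{lem:nil}. Apply the discrete case of Lemma \ref{lem:taylor} over each affinoid perfectoid $U\to X_C$. It shows that $\bW=(\cM\otimes\OB_m)^{\nabla=0}$ is finite locally free and associated with $\cM$.

\emph{From $\bW$ to $\cM$.} We must show that, \'etale locally on $X$, the module $\bW\otimes\OB_m$ is constant over $X_C$. By Lemma \ref{lem:lift} with $\xi=t$, we may assume $m=1$. For $\gamma\in\widehat{\bZ}(1)^d$, define $c_i(\gamma)\in\bZ_p$ by $\gamma[T_i^\flat]=\exp(c_i(\gamma)t)[T_i^\flat]$.

Use Fact \ref{f:sen}(2) and replace $A$ by $A_n$ for a sufficiently divisible $n$. Then $\bW(X_\infty)$ comes from a finite projective $A_C$-module $N$ with $\Gamma$-action, on which $\widehat{\bZ}(1)^d$ acts by linear operators close to $1$. Thus $\gamma=\exp(\sum c_i(\gamma)\theta_i)$ for commuting $\theta_i\in\mathrm{End}(N)$. The group law gives $g\theta_ig^{-1}=\chi(g)\theta_i$, so the $\theta_i$ are nilpotent by Lemma \ref{lem:nil}.

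Take $\tilde T_i=[T_i^\flat]$ and $\ell_i=-V_i/T_i\in\OB_1(X_\infty)$. Then $\gamma(\ell_i)=\ell_i+c_i(\gamma)$. Hence the automorphism $\exp(-\sum\ell_i\theta_i)$ of $N\otimes_{A_C}\OB_1(X_\infty)$ carries $N$ into the $\widehat{\bZ}(1)^d$-invariants. This proves constancy.

\emph{Smallness.} Let $x$ be a classical point with residue field $L$, and lift it to a $C$-point of $X_\infty$. The stabilizer of the lift in $\Gamma$ is a copy of $G_L$. Specializing the period isomorphism gives a $G_L$-equivariant isomorphism
\[ (\bW/t)_x\otimes_CC[V_1,\dots,V_d]\cong(\cM/t)_x\otimes_CC[V_1,\dots,V_d]. \]
The degree filtration on $C[V]$ is $G_L$-stable, and its graded pieces are sums of Tate twists. Each of the two fibers embeds in the other tensored with a step of this filtration. So their sets of Sen weights agree modulo $\bZ$.
\end{proof}

\section{Crystals on the perfect site}\label{s:perf}

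This section identifies crystals on $\psite$ with local systems. The argument is an adjunction, once the log structures are dealt with. The product formula in the next proof is taken from \cite[\S17]{GMW}.

\begin{lem}\label{lem:log}
Let $R$ be small semi-stable, and let $(H,H^+)$ be a perfectoid Huber pair over $(R[1/p],R)$. Then the prism $(B,I)=(W(H^{+\flat}),\ker\theta)$ extends to an object of $\fX_{\Delta,\log}$, uniquely up to unique isomorphism.
\end{lem}
\begin{proof}
Use a chart as in Construction \ref{con:coprod}. An extension is given, for each $T=T_i$ with $0\le i\le r$, by a lift $\alpha\in B$ of $T$ and a value $\beta\in B$ of $\delta_{\log}$, subject to $\varphi(\alpha)=\alpha^p(1+p\beta)$. An isomorphism rescales each generator by an element of $1+I$.

\emph{Existence.} Choose a pseudo-uniformizer $\varpi\in H^+$ with $\varpi^p\mid p$. By \cite[Lem.~3.9 and its proof]{BMS}, there is $s\in H^{+\flat}$ with $s^\sharp\equiv T\pmod{p\varpi}$. As $T$ divides $p$, the elements $s^\sharp$ and $T$ differ by a unit. So we can take $\alpha=[s]v$ with $v\in B^\times$, and $\beta=\delta(v)/v^p$.

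\emph{Uniqueness.} Given $(\alpha,\beta)$, the unit $v=\prod_{n\ge1}\varphi^{-n}(1+p\beta)^{p^{n-1}}$ satisfies $\varphi(v)=v^p(1+p\beta)$. Thus $\varphi(\alpha/v)=(\alpha/v)^p$, so $\alpha=[s]v$ for some $s\in H^{+\flat}$. At every point of $\Spa(H,H^+)$ we have $|s|=|T|\ne0$. Hence $s$ is invertible in $H^\flat$, and is determined up to a unit of $H^{+\flat}$. So $\alpha$ is a nonzerodivisor, it determines $\beta$, and any two choices of $\alpha$ differ by a unique unit. This unit lies in $1+I$ because $T$ is a nonzerodivisor in $H^+$.
\end{proof}

\begin{prop}\label{prop:perf}
There is a tensor equivalence $\Vect(\psite,\Delta_m)\simeq\Vect(X_{\proet},\bB_m)$ that preserves cohomology. For small $\fX$ it is given on affinoid perfectoids by $\bW(U)=\bM(\Ainf(U))$.
\end{prop}
\begin{proof}
The formula involves no chart, so by descent we may assume $\fX=\Spf R$ is small. Let $\mathcal D$ be the category of perfectoid Huber pairs over $(R[1/p],R)$, including zero. We write morphisms in the direction of ring maps. Perfect prisms are equivalent to perfectoid rings \cite[Thm.~3.10]{BS22}. A perfect prism $(B,I)$ gives the perfectoid pair $F(B)\in\mathcal D$ formed by $(B/I)[1/p]$ and the integral closure of $B/I$ in it \cite[\S2.1]{CS}.

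The functor $F$ is left adjoint to $G:(H,H^+)\mapsto W(H^{+\flat})$. This holds in the log case too, by Lemma \ref{lem:log}, because all morphisms of the site are strict. The unit $B\to GF(B)$ induces an isomorphism on $\Delta_1$, and hence on $\Delta_m$. So $\Delta_m=\bB_m\circ F$.

Precomposition with a left adjoint does not change homotopy limits, since each comma category $F/d$ has a final object. Therefore crystals on $\psite$ are equivalent to crystals in finite projective $\bB_m$-modules on $\mathcal D$, with the same derived limits. By Fact \ref{f:descent}(2), the latter are the $\bB_m$-local systems on $X$, for the $v$-topology or equivalently the pro-\'etale one. By Fact \ref{f:descent}(1) and (2), the two derived limits are the cohomologies in question.
\end{proof}

\section{Global absolute crystals}\label{s:global}

We now compare the three period isomorphisms and finish the proof. Let
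\[ \rho:\Vect(\site,\Delta_m)\to\Vect(\psite,\Delta_m)\simeq\Vect(X_{\proet},\bB_m) \]
be restriction followed by Proposition \ref{prop:perf}.

\begin{prop}\label{prop:compat}
Let $\fX$ be small. Let $\bM\mapsto M\mapsto\cM\mapsto\bW$ correspond under Theorems \ref{thm:local}, \ref{thm:arith} and \ref{thm:RH}. Then $\rho(\bM)\cong\bW$ naturally, and the restriction map $\RG(\site,\bM)\to\RG(X_{\proet},\rho(\bM))$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
The group $\Gamma$ acts on the object $B=\Ainf(X_\infty)$ of $\site$. Frame $B$ by $\tilde u=[\pi^\flat]$ and $\tilde T_i=[T_i^\flat]$, where $T_0^\flat=\pi^\flat/(T_1^\flat\cdots T_r^\flat)$ in the log case. Put $Q=\bB_m(X_\infty)$ and $\cP_\infty=\cP(B)$. We have inclusions
\[
\bfP=\bfB_m\{Z_0\}\ \subset\ \cP_\infty=Q\{Z_0,\dots,Z_d\}\ \supset\ Q[V_1,\dots,V_d]=\OB_m(X_\infty),
\]
where $V_i=(e/t)\tilde T_iZ_i$. They are $\Gamma$-equivariant, because in each ring the action is given by the same formulas
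\[ g(\varepsilon)=\frac e{g(e)}\,\varepsilon,\qquad g(V_i)=\chi(g)^{-1}\Big(V_i+\frac{\tilde T_i-g\tilde T_i}t\Big). \]
The two maps $A\to\cP_\infty$, through $A_\Lambda$ and through $\OB_m(X_\infty)$, coincide. Indeed, they are continuous, agree modulo $e$, and send $T_i$ to $\tilde T_i(1+eZ_i)$. So $\bfP_A$ and $\OB_m(X_\infty)$ map to $\cP_\infty$ as $A_{\bfB}$-algebras. By Proposition \ref{prop:P} these maps respect $\nabla$ and $\phi$, where $\phi=0$ on $\OB_m(X_\infty)$.

Extending the three period isomorphisms to $\cP_\infty$ now gives
\[ \bM(B)\otimes_Q\cP_\infty\cong M\otimes_{A_\Lambda}\cP_\infty\cong\cM\otimes_{A_{\bfB}}\cP_\infty\cong\bW(X_\infty)\otimes_Q\cP_\infty, \]
compatibly with $\Gamma$, $\nabla$ and $\phi$. Taking horizontal sections gives a $\Gamma$-equivariant isomorphism $\bM(B)\cong\bW(X_\infty)$. By descent along $X_\infty\to X$ we get $\rho(\bM)\cong\bW$.

For cohomology, the same ring maps give a commutative diagram
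\[
\begin{tikzcd}[column sep=small]
\DR_{\en}(M)\arrow[r]\arrow[d] & \RG(G_K,\DR_{\en}(M\otimes\bfP_A))\arrow[d] & \RG(G_K,\DR(\cM))\arrow[l]\arrow[d]\\
\RG(\site,\DR_{\en}(M\otimes\cP))\arrow[r,"\mathrm{ev}"] & \RG(\Gamma,\DR_{\en}(M\otimes\cP_\infty)) & \RG(\Gamma,\DR(\cM\otimes\OB_m(X_\infty))).\arrow[l]
\end{tikzcd}
\]
Here $\mathrm{ev}$ is evaluation on the cosimplicial prism $\Ainf(X_\infty\times\Gamma^\bullet)$. On it, $\cP$ takes the value $\mathcal C^0(\Gamma^\bullet,\cP_\infty)$ by Proposition \ref{prop:P}. The lower right term is formed with cochains of bounded degree in the $V_i$. It is thus the \v Cech complex of $X_\infty\to X$, and computes $\RG(X_{\proet},\DR(\cM\otimes\OB_m))$ by Fact \ref{f:descent}(2).

The top arrows are quasi-isomorphisms by Theorem \ref{thm:arith}. The outer vertical arrows are quasi-isomorphisms by Theorems \ref{thm:local} and \ref{thm:RH}. So is the lower right arrow, since both of its de Rham complexes resolve $\bW(X_\infty)$. Hence $\mathrm{ev}$ is a quasi-isomorphism. Since $\DR_{\en}(M\otimes\cP)$ resolves $\bM$ on every framed object, $\mathrm{ev}$ is the restriction map
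\[ \RG(\site,\bM)\to\RG(\Gamma,\bM(B))=\RG(X_{\proet},\rho(\bM)).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bottom rows of both diagrams are Proposition \ref{prop:perf} and Theorem \ref{thm:RH}. The left vertical arrows are Theorem \ref{thm:arith}.

The tensor functor $\rho$ and the restriction map on cohomology are defined globally, and they commute with \'etale localization on $\fX$. Smallness is an \'etale local condition. By Proposition \ref{prop:compat}, on each small affine $\rho$ is an equivalence onto the $a$-small local systems and preserves cohomology. By descent the same holds on $\fX$. This gives the right-hand squares, and shows that restriction to the perfect site is fully faithful and preserves cohomology.

Define the upper left arrow as the composite of the tensor equivalences
\[ \Vect(\site,\Delta_m)\xrightarrow{\ \rho\ }\Vect^a(X_{\proet},\bB_m)\simeq\MIC^a_{G_K}(X_C)\simeq\MIC^a_{\en}(X), \]
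and likewise on cohomology. The left-hand squares then commute by construction. By Proposition \ref{prop:compat}, on any small affine this arrow is evaluation on the Breuil--Kisin prism.
\end{proof}

\end{document}
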